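\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Cz}{\mathcal{C}_0}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\Pareto}{\operatorname{Pareto}}
\newcommand{\dr}{\,d(-r^{-\alpha})}

\title{The spectral process in Banach spaces:\\ a short proof without tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
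\maketitle

\begin{abstract}
Joint regular variation of a stationary time series in a separable Banach space is known to be equivalent to the existence of a spectral process, which describes the series around an instant at which it is large. The future of that instant, or its past, already suffices. A short proof of this theorem is given, in which the limit measures are constructed one coordinate at a time. The future gives the limit where the first coordinate is nonzero, the preceding step gives its projection on the other coordinates, and the mass still missing is placed where the first coordinate is zero. No tightness argument is needed, and one cycle of implications covers the one-sided and two-sided statements. The time-change formula follows by computing an integral in two ways.
\end{abstract}

\section{Introduction}
\label{S:intro}

Rainfall fields observed day after day form a time series in a function space. If the observations are heavy-tailed, a basic question is what the series looks like just before and after a very large one. For a stationary series $(X_t)_{t\in\Z}$ in a Banach space, the answer is the \emph{spectral process}, the limit in distribution of
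\[
  (X_t/\norm{X_0})_{t\in\Z} \quad\text{given } \norm{X_0}>u, \qquad u\to\infty .
\]
\citet[Theorems~3.1 and~4.1]{MS10} proved that the series is jointly regularly varying precisely when $\norm{X_0}$ has a regularly varying tail and this limit exists. They also proved that it is enough to consider $t\ge0$ or $t\le0$, and that the limit obeys a time-change formula. Our purpose is to give a simpler proof of both theorems in full.

The difficulty is to show that the future alone produces the limit measures required by regular variation. In Euclidean space, \citet{BS09} obtain them as subsequential limits, using that bounds on the mass imply vague relative compactness. This implication fails in infinite dimensions. \citet{MS10} proceed in two stages. They first pass from the future to the whole time axis, by means of a moment identity, a limit theorem for each past coordinate, the theorems of Prohorov and Tychonoff, and an induction showing that subsequential limits agree. They then reach regular variation through a decomposition at the first exceedance of a level, which is afterwards sent to zero. Their results were carried over to star-shaped metric spaces by \citet{SZM17}. For nonstationary series and for random vectors, characterizations that use the conditional limit of all coordinates are given by \citet{DHS18} and \citet{S20}.

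We replace both stages by a formula for the limit. Consider the rescaled law of $(X_1,\ldots,X_k)$. On the set $\{x_1\ne0\}$, the forward spectral process gives its limit, $\nu_k$. By induction, its projection on the last $k-1$ coordinates has a limit $\mu_{k-1}$. The projection $\nu_k'$ of $\nu_k$ cannot exceed $\mu_{k-1}$, since it accounts for only part of the mass. The remainder has to lie on $\{x_1=0\}$, and so
\[
  \mu_k=\nu_k+\delta_0\otimes(\mu_{k-1}-\nu_k').
\]
The inequality $\nu_k'\le\mu_{k-1}$ takes one line, and it shows both that $\mu_k$ is nonnegative and that it is finite away from the origin. With the limit in hand, convergence to it is a single estimate.

Several ingredients are borrowed. The induction on $k$ and the splitting of a test function $f$ into $f(0,\cdot)$ and $f-f(0,\cdot)$ are from \citet{BS09}, whose proof is the closest to ours. The Lipschitz bound on the second part occurs in Claim~3 of \citet{MS10}. In both papers these devices serve to prove uniqueness of a limit whose existence comes from compactness. For two consecutive times, the inequality and the mass at zero appear, with essentially the same proof of the inequality, as the admissibility condition and the adjoint distribution of \citet[Section~4]{JS14}; see also \citet{S07}. There they describe a two-sided limit whose existence is taken from \citet{BS09}. What is new, to our knowledge, is their use to prove existence. The remaining implications are standard, and the derivation of the time-change formula from the limit measure follows \citet{BS09}, \citet{PS18} and \citet{DHS18}.

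Section~\ref{S:RV} contains the definitions and the construction of the limit. The equivalences are proved in Section~\ref{S:spectral} and the formulas involving the spectral process in Section~\ref{S:time}. The Appendix states the textbook results on which we rely and proves two routine lemmas on test functions.

\section{Regular variation}
\label{S:RV}

All Banach spaces are real and separable, and finite products carry the maximum norm. We write $m(f)=\int f\,dm$ and use $\dto$ for weak convergence. All limits in $u$ are taken as $u\to\infty$.

For a Banach space $\B$, let $M_0(\B)$ consist of the Borel measures on $\B\setminus\{0\}$ that are finite on $\{\norm{x}>z\}$ for each $z>0$. A finite measure on $\B$ is viewed as a member of $M_0(\B)$ by discarding the origin. Let $\Cz(\B)$ consist of the bounded, continuous real functions on $\B$ that vanish near the origin. As in \citet{HL06}, $m_u\to m$ in $M_0(\B)$ means that $m_u(f)\to m(f)$ for all $f\in\Cz(\B)$. By Lemma~\ref{L:test}, it is enough to check this for Lipschitz $f$. We will use the cut-off functions
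\[
  \chi_z(x)=\min\{1,(2\norm{x}/z-1)_+\},\qquad z>0,
\]
which are Lipschitz, belong to $\Cz(\B)$, and equal $1$ for $\norm{x}\ge z$.

A measurable function $U:(0,\infty)\to(0,\infty)$ is in $RV_{-\alpha}$ if $U(uy)/U(u)\to y^{-\alpha}$ for all $y>0$. A random element $X$ of $\B$ is \emph{regularly varying with index $\alpha>0$} if, for some $U\in RV_{-\alpha}$, the measures $\Pr(X/u\in\cdot\,)/U(u)$ have a nonzero limit in $M_0(\B)$.

The next proposition is the main step. For a measure $m$ on a product $\B_1\times\B_2$ of Banach spaces, let $m'$ be its image under $(x,y)\mapsto y$, restricted to $\B_2\setminus\{0\}$.

\begin{proposition}[Missing mass]
\label{P:mass}
Let $m_u$, $u>0$, be finite Borel measures on $\B_1\times\B_2$, and let $\nu$ be a Borel measure concentrated on $\{x\ne0\}$. Suppose that
\begin{itemize}
\item[(a)] for each $\eps>0$, the restriction of $\nu$ to $\{\norm{x}>\eps\}$ is finite and is the weak limit of the restrictions of $m_u$ to that set;
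\item[(b)] $m_u'\to\rho$ in $M_0(\B_2)$.
\end{itemize}
Then $\nu'\le\rho$, and
\[
  m_u\to\mu:=\nu+\delta_0\otimes(\rho-\nu')\qquad\text{in }M_0(\B_1\times\B_2).
\]
\end{proposition}

\begin{proof}
For nonnegative $g\in\Cz(\B_2)$ and $\eps>0$,
\[
  \int_{\norm{x}>\eps}g(y)\,d\nu=\lim_{u\to\infty}\int_{\norm{x}>\eps}g(y)\,dm_u\le\lim_{u\to\infty}m_u'(g)=\rho(g).
\]
Letting $\eps\downarrow0$ gives $\nu'(g)\le\rho(g)$, so that $\nu'\le\rho$ (Lemma~\ref{L:order}). Hence $\rho-\nu'$, formed on each of the sets $\{\norm{y}>z\}$, is a measure in $M_0(\B_2)$. By construction, $\mu=\nu$ on $\{x\ne0\}$ and $\mu'=\rho$. In particular, $\mu\in M_0(\B_1\times\B_2)$.

Let $f$ be bounded, Lipschitz with constant $L$, and zero on $\{\norm{(x,y)}\le z\}$. For $0<\eps\le z$, write
\[
  f(x,y)=f(0,y)+\{f(x,y)-f(0,y)\}\,\1(\norm{x}>\eps)+R(x,y).
\]
The $m_u$-integrals of the first two terms tend to their $\mu$-integrals, by (b) and (a) respectively. The remainder is at most $L\eps$ in absolute value and vanishes if $\norm{y}\le z$, so $|R(x,y)|\le L\eps\,\chi_z(y)$. By (b) again,
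\[
  \limsup_{u\to\infty}|m_u(f)-\mu(f)|\le2L\eps\,\rho(\chi_z).
\]
Now let $\eps\downarrow0$.
\end{proof}

\section{The spectral process}
\label{S:spectral}

Let $(X_t)_{t\in\Z}$ be a strictly stationary time series in $\B$. It is \emph{regularly varying with index $\alpha$} if $(X_1,\ldots,X_k)$ is so in $\B^k$ for all $k\ge1$. Put $V(u)=\Pr(\norm{X_0}>u)$. Any statement that conditions on $\norm{X_0}>u$ presupposes that $V$ is positive, and then we set
\[
  m_{u,k}=\frac{1}{V(u)}\Pr\bigl[(X_1/u,\ldots,X_k/u)\in\cdot\,\bigr].
\]
Write $\Z_+=\{0,1,\ldots\}$ and $\Z_-=-\Z_+$. For $T\subset\Z$, write $X_T=(X_t)_{t\in T}$ and give $\B^T$ the product topology. The letter $Y$ denotes a $\Pareto(\alpha)$ variable, $\Pr(Y>y)=y^{-\alpha}$ for $y\ge1$, independent of the process $\Theta$ with which it appears. Finally, $d(-r^{-\alpha})=\alpha r^{-\alpha-1}\,dr$.

\begin{theorem}[Spectral process]
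\label{T:spectral}
Let $\alpha>0$, and let $T$ be any one of $\Z$, $\Z_+$ and $\Z_-$. For a stationary time series $(X_t)_{t\in\Z}$ in $\B$, each of the following conditions implies the other three.
\begin{itemize}
\item[(i)] The series is regularly varying with index $\alpha$.
\item[(ii)] $V\in RV_{-\alpha}$ and, for some random element $\Theta_T$ of $\B^T$,
\[
  \law\bigl(X_T/\norm{X_0}\bigm|\norm{X_0}>u\bigr)\dto\Theta_T .
\]
\item[(iii)] For some random element $\Theta_T$ of $\B^T$,
\[
  \law\bigl(\norm{X_0}/u,\;X_T/\norm{X_0}\bigm|\norm{X_0}>u\bigr)\dto(Y,\Theta_T).
\]
\item[(iv)] For some random element $\Theta_T$ of $\B^T$ with $\norm{\Theta_0}=1$ almost surely,
\[
  \law\bigl(X_T/u\bigm|\norm{X_0}>u\bigr)\dto Y\Theta_T .
\]
\end{itemize}
When they hold, one process $(\Theta_t)_{t\in\Z}$, unique in law, serves in (ii)--(iv) for all three choices of $T$. Moreover, $m_{u,k}\to\mu_k$ in $M_0(\B^k)$ for all $k\ge1$, where
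\begin{equation}
\label{E:recursion}
  \mu_1=\nu_1,\qquad \mu_k=\nu_k+\delta_0\otimes(\mu_{k-1}-\nu_k')\quad(k\ge2),
\end{equation}
the prime denotes projection on the last $k-1$ coordinates, and
\[
  \nu_k=\int_0^\infty\Pr\bigl[(r\Theta_0,\ldots,r\Theta_{k-1})\in\cdot\,\bigr]\dr .
\]
\end{theorem}

The process $(\Theta_t)_{t\in\Z}$ is the spectral process. The normalization $\norm{\Theta_0}=1$ is automatic in (ii) and (iii), because the unit sphere is closed. In (iv) it is implicit in \citet{MS10}, and Example~\ref{ex:norm} shows that it must be included.

\begin{proof}[Proof of Theorem~\ref{T:spectral}]
\textit{(i) implies (ii).} Fix $n\ge0$. By stationarity, $W=(X_{-n},\ldots,X_n)$ is regularly varying, say with normalizing function $U$ and limit $\mu$. Choose $\eps>0$ such that $\mu(\norm{x}>\eps)>0$ and $\mu(\norm{x_j}=\eps)=0$ for $|j|\le n$. All small $\eps$ outside a countable set will do. By Lemma~\ref{L:test},
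\[
  \frac{V(\eps u)}{U(u)}=\frac{\Pr(\norm{X_j}>\eps u)}{U(u)}\to\mu(\norm{x_j}>\eps).
\]
The limit, $c$, thus does not depend on $j$, and it is positive because the sets $\{\norm{x_j}>\eps\}$ cover $\{\norm{x}>\eps\}$. Hence $V\in RV_{-\alpha}$. By the same lemma, for bounded, continuous $g$,
\[
  \E\bigl[g(W/\norm{X_0})\bigm|\norm{X_0}>\eps u\bigr]\to\frac1c\int_{\norm{x_0}>\eps}g(x/\norm{x_0})\,d\mu .
\]
So $\law(W/\norm{X_0}\mid\norm{X_0}>u)$ converges weakly to a probability measure. These limits are consistent in $n$, as the laws before the limit are. Fact (W3) of the Appendix gives (ii) for $\Z$, and hence for $\Z_+$ and $\Z_-$ by restriction.

\textit{(ii) implies (iii).} Let $A$ be a continuity set of the law of $\Theta_T$. For $y\ge1$,
\begin{multline*}
  \Pr\bigl(\norm{X_0}/u>y,\;X_T/\norm{X_0}\in A\bigm|\norm{X_0}>u\bigr)\\
  =\frac{V(uy)}{V(u)}\Pr\bigl(X_T/\norm{X_0}\in A\bigm|\norm{X_0}>uy\bigr)\to\Pr(Y>y)\Pr(\Theta_T\in A).
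\end{multline*}
For fixed $A$, this is convergence of the tail functions and total masses of finite measures on $[1,\infty)$. It therefore extends from the intervals $(y,\infty)$ to all continuity sets of the law of $Y$. The rectangle criterion (W2) gives (iii).

\textit{(iii) implies (iv).} Apply the continuous map $(r,\theta)\mapsto r\theta$.

\textit{(iv) implies (i).} Condition (i) is invariant under time reversal, so we may assume that $T\supset\Z_+$. Since $\norm{Y\Theta_0}=Y$, we have $V(uy)/V(u)\to y^{-\alpha}$ for $y\ge1$, whence $V\in RV_{-\alpha}$. For $\eps>0$ and bounded, continuous $g$ on $\B^T$, condition (iv) at the threshold $\eps u$ yields
\begin{equation}
\label{E:local}
\begin{split}
  \frac{\E[g(X_T/u)\,\1(\norm{X_0}>\eps u)]}{V(u)}
  &=\frac{V(\eps u)}{V(u)}\E\Bigl[g\Bigl(\eps\,\frac{X_T}{\eps u}\Bigr)\Bigm|\norm{X_0}>\eps u\Bigr]\\
  &\to\eps^{-\alpha}\E[g(\eps Y\Theta_T)]=\int_\eps^\infty\E[g(r\Theta_T)]\dr .
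\end{split}
\end{equation}
By stationarity and because $\norm{\Theta_0}=1$, it follows that the restriction of $m_{u,k}$ to $\{\norm{x_1}>\eps\}$ converges weakly to that of $\nu_k$. For $k=1$, this gives $m_{u,1}\to\nu_1$ in $M_0(\B)$. For $k\ge2$, it is hypothesis (a) of Proposition~\ref{P:mass} on $\B\times\B^{k-1}$. Hypothesis (b) holds by induction, as $m_{u,k}'=m_{u,k-1}$ by stationarity. Thus $m_{u,k}\to\mu_k$, with $\mu_k$ as in \eqref{E:recursion}. Since $\mu_k\ge\nu_k\ne0$, we have (i).

Finally, the process constructed in the first step was left unchanged by the second and third. Its law is determined by each of the limits, in (iv) because $\Theta_T=Y\Theta_T/\norm{Y\Theta_0}$.
\end{proof}

\begin{example}[The normalization in (iv)]
\label{ex:norm}
Let the $X_t$ be independent $\Pareto(\beta)$ variables, with $0<\beta<\alpha$. Given $X_0>u$, the series divided by $u$ tends in law to a $\Pareto(\beta)$ variable at time $0$ and zeros elsewhere. Let $\Theta_t=0$ for $t\ne0$, and let $\Theta_0$ equal $1$ with probability $\beta/\alpha$ and be $\Pareto(\beta)$ otherwise. For $s\ge0$,
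\[
  \E[(Y\Theta_0)^{-s}]=\frac{\alpha}{\alpha+s}\Bigl\{\frac\beta\alpha+\Bigl(1-\frac\beta\alpha\Bigr)\frac{\beta}{\beta+s}\Bigr\}=\frac{\beta}{\beta+s},
\]
so $Y\Theta_0$ is $\Pareto(\beta)$. The convergence in (iv) thus holds, although the index of the series is $\beta$ rather than $\alpha$.
\end{example}

\section{The time-change formula}
\label{S:time}

The measure $\mu_k$ can be read off from the spectral process anchored at any nonzero coordinate. Choosing the first such coordinate gives an expression for $\mu_k$, and comparing two choices gives the time-change formula. Together with Theorem~\ref{T:spectral}, these two formulas complete Theorems~3.1 and~4.1 of \citet{MS10}.

\begin{theorem}
\label{T:time}
Assume the conditions of Theorem~\ref{T:spectral}. For $k\ge1$ and $f\in\Cz(\B^k)$,
\begin{equation}
\label{E:muk}
  \mu_k(f)=\sum_{j=1}^k\int_0^\infty\E\bigl[f(0,\ldots,0,r\Theta_0,\ldots,r\Theta_{k-j})\,\1(\Theta_i=0\text{ for }-j<i<0)\bigr]\dr .
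\end{equation}
Further, let $s,t\in\Z_+$, and let $f:\B^{s+t+1}\to\mathbb{R}$ be a Borel function that is zero whenever its first argument is zero. If $f$ is nonnegative or $f(\Theta_{-s},\ldots,\Theta_t)$ is integrable, then
\begin{equation}
\label{E:time}
  \E[f(\Theta_{-s},\ldots,\Theta_t)]
  =\E\Bigl[f\Bigl(\frac{\Theta_0}{\norm{\Theta_s}},\ldots,\frac{\Theta_{s+t}}{\norm{\Theta_s}}\Bigr)\norm{\Theta_s}^\alpha\Bigr],
\end{equation}
where the integrand on the right is taken to be zero on $\{\Theta_s=0\}$.
\end{theorem}

\begin{proof}
For $1\le j\le k$ and Borel $F\ge0$ on $\B^k$, we have
\begin{equation}
\label{E:anchor}
  \int_{x_j\ne0}F\,d\mu_k=\int_0^\infty\E[F(r\Theta_{1-j},\ldots,r\Theta_{k-j})]\dr .
\end{equation}
Indeed, if $F$ is bounded, continuous and zero on $\{\norm{x_j}\le\eps\}$ for some $\eps>0$, then both sides equal $\lim_{u\to\infty} m_{u,k}(F)$, the right-hand side by stationarity and \eqref{E:local} with $T=\Z$. Both sides define measures on $\{x_j\ne0\}$ that are finite on each set $\{\norm{x_j}>\eps\}$, so they coincide by Lemma~\ref{L:order}.

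In both formulas we may assume $f\ge0$, by taking positive and negative parts. To get \eqref{E:muk}, apply \eqref{E:anchor} to $F(x)=f(x)\,\1(x_i=0\text{ for }i<j)$ and sum over $j$.

To get \eqref{E:time}, take $k=s+t+1$ and
\[
  F(x)=f(x/\norm{x_{s+1}})\,\1(\norm{x_{s+1}}>1).
\]
This function vanishes unless both $x_1\ne0$ and $x_{s+1}\ne0$. Hence \eqref{E:anchor} computes $\mu_k(F)$ for $j=s+1$ as well as for $j=1$. Since $\int_0^\infty\1(ra>1)\dr=a^\alpha$ for $a\ge0$, the first choice gives the left-hand side of \eqref{E:time} and the second gives the right-hand side.
\end{proof}

\appendix
\section{Weak convergence and test functions}

Besides the continuous mapping theorem and the outer regularity of finite Borel measures on metric spaces, we use the following textbook results.
\begin{itemize}
\item[(W1)] Finite Borel measures on a metric space converge weakly to a finite measure $m$ as soon as the integrals of bounded Lipschitz functions converge. The integrals of bounded Borel functions that are continuous $m$-almost everywhere then converge too \citep[Theorem~13.16]{K14}.
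\item[(W2)] Probability measures $P_u$ on a product of two separable metric spaces converge weakly to a probability measure $P$ if $P_u(A_1\times A_2)\to P(A_1\times A_2)$ whenever $A_1$ and $A_2$ are continuity sets of the respective margins of $P$ \citep[Theorem~2.8]{B99}.
\item[(W3)] Consistent laws on the spaces $\B^{\{-n,\ldots,n\}}$ are the margins of a law on $\B^\Z$ \citep[Theorem~14.36]{K14}. Laws on $\B^\Z$ converge weakly to a given law if and only if all these margins converge to its margins \citep[Theorem~1.4.8]{VW96}.
\end{itemize}

\begin{lemma}
\label{L:test}
Let $m_u,m\in M_0(\B)$ satisfy $m_u(g)\to m(g)$ for all Lipschitz $g\in\Cz(\B)$. Then $m_u(f)\to m(f)$ for every bounded Borel function $f$ that vanishes near the origin and is continuous $m$-almost everywhere.
\end{lemma}

\begin{proof}
Choose $z$ such that $f=f\chi_z$. If $g$ is bounded and Lipschitz, then $g\chi_z$ is a Lipschitz function in $\Cz(\B)$. Thus (W1) applies to the finite measures $\chi_z\,dm_u$ and $\chi_z\,dm$.
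\end{proof}

\begin{lemma}
\label{L:order}
Let $p$ be a continuous seminorm on $\B$, and let $\sigma,\tau$ be Borel measures on $\{p>0\}$, with $\tau(p>\eps)<\infty$ for all $\eps>0$. If $\sigma(g)\le\tau(g)$ for every bounded, continuous $g\ge0$ that vanishes on some set $\{p\le\eps\}$, then $\sigma\le\tau$.
\end{lemma}

\begin{proof}
If $G\subset\{p>\eps\}$ is open, the functions $\min\{1,n\operatorname{dist}(\,\cdot\,,G^c)\}$ are of this kind and increase to the indicator of $G$, so $\sigma(G)\le\tau(G)$. Outer regularity of $\tau$ on $\{p>\eps\}$ extends the inequality to all Borel subsets of $\{p>\eps\}$. Let $\eps\downarrow0$.
\end{proof}

\end{document}
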